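\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{\bf Theorem}
\newtheorem{cor}{\bf Corollary}
\newtheorem{lem}{\bf Lemma}
\newtheorem{prp}{\bf Proposition}
\def\Re{{\rm Re\,}}\def\Im{{\rm Im\,}}
\def\C{\mathbb{C}}\def\R{\mathbb{R}}\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\Proof{\noindent{\bf Proof.~}}
\def\Ende{\quad{\sf q.e.d.}\medskip}
\title{The Nevanlinna Characteristic of the Painlev\'e Transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\begin{quote}{\bf Abstract.} Steinmetz proved that every transcendental solution to $w''=\alpha+zw+2w^3$ which is not an Airy solution has order three. We determine the characteristic of every solution up to a bounded term:
$T(r,w)=kKr^3+K'r^{3/2}+K''\log r+O(1)$, where $K$ is an explicit absolute constant and $k\in\{0,2,4,6\}$. The corresponding formula is proved for all solutions to Painlev\'e's first and fourth equations.
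\end{quote}}

\section{\bf Introduction and Main Results}

The solutions to the Painlev\'e equations
$$\begin{array}{lrcl}
{\rm [I]}& w''&=&z+6w^2,\\
{\rm [II}_\alpha]& w''&=&\alpha+zw+2w^3,\\
{\rm [IV}_{\alpha,\beta}]\quad& 2ww''&=&w'^2+3w^4+8zw^3+4(z^2-\alpha)w^2+2\beta
\end{array}$$
are meromorphic in the plane and satisfy $T(r,w)=O(r^\varrho)$ with $\varrho=\frac52$, $3$ and $4$, respectively (Shimomura \cite{Sh1}, Steinmetz \cite{St02}; for Nevanlinna theory see \cite{Hay}). The letter $\varrho$ will always denote these numbers.

Less is known from below. The second transcendents have order $3$ or $\frac32$ (Hinkkanen and Laine \cite{HL}), and Steinmetz \cite{St11} proved that order $\frac32$ occurs only for the {\it Airy solutions}. These exist for $\alpha\in\frac12+\Z$ and arise from $w'=\pm(z/2+w^2)$ by B\"acklund transformations. For the analogous dichotomy for [IV] see \cite{Sr,St17}. The first transcendents satisfy $T(r,w)\ge cr^{5/2}/\log r$ and $\limsup T(r,w)r^{-5/2}>0$, see \cite{Sh2} and \cite{St05}.

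A second line of work, begun by Boutroux \cite{Bo}, describes the solutions by elliptic functions; see \cite{JK,Ka,Ki,FIKN} for [I] and [II], and \cite{Sh3} for [IV]. The elliptic representations hold in non-Stokes directions, under conditions on the monodromy data, and they suggest the leading term of $T(r,w)$.

We shall determine $T(r,w)$ for {\it every} solution up to a bounded term, which is the accuracy of the First Main Theorem. For $0<\lambda\le\frac13$ put
$$J(t)=t\;{}_2F_1(\lambda,1-\lambda;2;t).$$
The points $t$ of the upper half-plane at which $J(t)/J(1-t)$ is purely imaginary form an arc from $0$ to $1$ (section \ref{PER}), whose length we denote by $L_\lambda$. The {\it Stokes rays} $\arg z\in\frac\pi\varrho\Z$ (in case [I]: $\arg(-z)\in\frac\pi\varrho\Z$) divide the plane into $2\varrho$ {\it Boutroux sectors}. A sector is {\it pole-free} if each closed sub-sector contains only finitely many poles. Let $k=k(w)$ be the number of Boutroux sectors that are not pole-free.

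\begin{thm}\label{T1}
Every transcendental solution to ${\rm [II}_\alpha]$ satisfies
$$T(r,w)=k\,\frac{L_{1/4}}{72\pi}\,r^3+K'r^{3/2}+K''\log r+O(1)\quad(r\to\infty)$$
with real constants $K',K''$ depending on $w$. Here $k=0$ for the Airy solutions, and $k\in\{2,4,6\}$ otherwise. All these values occur.
\end{thm}

The theorem of \cite{St11} is used to identify the case $k=0$. The formula itself is a special case of

\begin{thm}\label{T2}
Every transcendental solution to {\rm [I]}, ${\rm [II}_\alpha]$ or ${\rm [IV}_{\alpha,\beta}]$ satisfies
\begin{equation}\label{main}
T(r,w)=kKr^\varrho+K'r^{\varrho/2}+K''\log r+O(1)
\end{equation}
with real constants $K',K''$ depending on $w$, and with
$$K=\frac{8\sqrt6\,L_{1/6}}{225\pi},\qquad K=\frac{L_{1/4}}{72\pi},\qquad K=\frac{L_{1/3}}{108\pi},$$
respectively. The same holds for $N(r,w)$ with a possibly different $K''$. The pole-free sectors form disjoint pairs of neighbours, so that $2\varrho-k$ is even; in particular $k\in\{1,3,5\}$ in case {\rm [I]}.
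\end{thm}

\begin{cor}\label{C1}
In all cases $n(r,w)=\varrho kKr^\varrho+O(r^{\varrho/2})$. Every second transcendent other than the Airy solutions satisfies
$T(r,w)\ge \frac{L_{1/4}}{36\pi}r^3-O(r^{3/2})$, and this constant is best possible for every $\alpha$.
\end{cor}

The proof uses no monodromy theory. Re-scaling, cluster sets and strings of poles are taken from \cite{St11,St17}. That certain elliptic integrals are almost conserved goes back to Boutroux and to Joshi and Kruskal \cite{JK}. For truncated solutions to [I] this was made rigorous by Costin, Costin and Huang \cite{CCH} by means of a Poincar\'e map; see also the quantisation conditions of Masoero \cite{Ma}. Our task is to obtain such control for an arbitrary solution and up to the Stokes rays.

Sections \ref{RES} and \ref{PER} collect facts about re-scaling and periods. In sections \ref{STEP} and \ref{STR} we pass from pole to pole and construct strings. Sections \ref{DIS} and \ref{TAU} describe the global distribution of poles and the growth of the associated entire functions. The results above are proved in sections \ref{PR2} and \ref{PR1}, and section \ref{OUT} names two remaining questions.

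\section{\bf The Re-scaling Method}\label{RES}

We fix a transcendent $w$, on which all constants may depend, and put $\mu=\varrho/2$.

\medskip{\bf First integrals.} In the respective cases define $W$ by
$$\begin{array}{ll}
w'^2=4w^3+2zw-2W,&W'=w,\\
w'^2=w^4+zw^2+2\alpha w-W,&W'=w^2,\\
w'^2=w^4+4zw^3+4(z^2-\alpha)w^2-2\beta-4wW,\quad&W'=w^2+2zw,
\end{array}$$
and put
$$\begin{array}{l|l|l|c|c|c}
&\sigma(z)&F(y,v)&c_0&c_1&\lambda\\ \hline
{\rm[I]}&W(-z)&4y^3-2v&\sqrt{2/27}&-\sqrt{2/27}&1/6\\
{\rm[II]}&-\frac12(W\pm w)-\frac18z^2&4y^3-2yv&0&-1/8&1/4\\
{\rm[IV]}&-\frac12(W\pm w)+\frac13(\alpha\mp1)z&4y^3+4v^2&4/27&0&1/3
\end{array}$$
and $\Delta=c_0-c_1$. Then $y=-\sigma'$ and $v=\sigma+zy$ satisfy the $\sigma$-equations of \cite{JM,Ok},
\begin{equation}\label{sig}
y'^2=F(y,v)+m_1y+m_0,\qquad 2y''=F_y+zF_v+m_1,
\end{equation}
with constants $m_0,m_1$. In case [I] both constants vanish. In case [II], (\ref{sig}) follows from $y'=\pm2wy+\frac12\chi$ and $v=2y^2-2yw^2\mp\chi w$, where $\chi=\frac12\pm\alpha$; here $m_1=0$ and $m_0=\chi^2/4$. In case [IV] it follows from
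$$\pm y'=2w(q-\alpha\pm1)+2v,\qquad q^2+\tfrac12\beta=w^2(q-\alpha\pm1)+2wv,$$
where $q=\frac12(w^2+2zw\pm w')=y+\frac13(\alpha\mp1)$.

All poles of $\sigma$ are simple with residue $1$, so $\sigma=\tau'/\tau$ with $\tau$ entire. In case [I] we have $N(r,w)=2N(r,\sigma)$. Otherwise the poles of $\sigma=\sigma_\pm$ are the poles of $w$ with residue $\mp1$, and $N(r,w)=N(r,\sigma_+)+N(r,\sigma_-)$. Unless stated otherwise, {\it pole} now means pole of $\sigma$.

For $z\ne0$ and $h\in\C$ define $t$ by
\begin{equation}\label{deft}
h=z^{\varrho-1}(c_0-\Delta t).
\end{equation}
The cubic $P(y)=F(y,h+zy)$ has simple zeros unless $t=j\in\{0,1\}$. For $z=1$, $t=j$ it has the double, and not triple, zero $y_j=-(\varrho-1)c_j$. We put $v_j=c_j+y_j$.

\medskip{\bf The key estimates.} We work on the Riemann surface of $z^{1/4}$, put
$$\xi=z^\mu,\qquad x=|\xi|,$$
and measure distances $d(\cdot,\cdot)$ in the metric $|d\xi|$. By $D(z)$ we denote the distance from $z$ to the poles. A point is {\it large} if $x$ exceeds a suitable constant.

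We quote the following from \cite[section 2.1]{St17}; it originates in \cite{Sh1,St02}. For small $\delta_0>0$ the discs of radius $\delta_0$ about the large poles of $w$ are disjoint, and outside these discs
\begin{equation}\label{key}
w=O(|z|^\nu),\qquad w'=O(|z|^{\nu+\mu-1}),\qquad W=O(|z|^{\varrho-1}),
\end{equation}
where $\nu=\frac12,\frac12,1$, respectively. With the maximum principle this gives $\sigma=O(|z|^{\varrho-1})$ and $\sigma'=O(|z|^{\varrho-2})$ for $D(z)\ge\delta_0$.

Put $h(z)=\sigma(z)$ if $D(z)\ge\delta_0$. On the $\delta_0$-disc about a pole $p$ let $h(z)=h(p)$ be the constant term of the Laurent series of $\sigma$ at $p$. The corresponding function $t(z)$ in (\ref{deft}) is bounded. Integration along paths avoiding the discs gives, for $d=d(z,z')\le x/2$,
\begin{equation}\label{lip}
h(z)-h(z')=O((1+d)|z|^{\mu-1}),\qquad t(z)-t(z')=O((1+d)/x),
\end{equation}
and, if $D(z')\ge\delta_0$,
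\begin{equation}\label{tay}
\log|\tau(z)|=\log|\tau(z')|+\Re[h(z')(z-z')]+O\Big(1+d^2+\log^+\frac1{D(z)}\Big).
\end{equation}
If $z'=p$ is a pole, (\ref{tay}) holds with $p^{1-\mu}\tau'(p)$ in place of $\tau(z')$. As the poles are separated, $\log^+(1/D)$ has bounded mean on the circles $|z|=r$.

\medskip{\bf Re-scaling.} Let $R$ be large, $\eps=R^{-\mu}$, $z=RZ$ and $Z=Z_0+\eps u$. As functions of $u$, $Y=R^{2-\varrho}y$ and $V=R^{1-\varrho}v$ satisfy $V'=ZY'$ and
\begin{equation}\label{resc}
Y'^2=F(Y,V)+\eps^2m_1Y+\eps^nm_0,\qquad 2Y''=F_y+ZF_v+\eps^2m_1,
\end{equation}
with $n=3$ in case [IV] and $n=2$ otherwise.

\begin{lem}\label{far}
There are $D_0,\gamma>0$ such that at every large $z$ with $D(z)\ge D_0$, for $j=0$ or $j=1$, we have $|t-j|<\frac14$ and
$$t-j=O(E),\qquad \frac d{d\xi}\big[\xi(t-j)\big]=O(E^2),\qquad\text{where } E=x^{-1}+e^{-\gamma D(z)}.$$
\end{lem}

\Proof Take $R=z$ and $Z_0=1$. On $|u|\le\frac18\min\{D(z),\sqrt x\}$ the functions $Y,V$ are bounded and $Z=1+o(1)$. In what follows we halve this disc and diminish $\gamma$ finitely often. By Cauchy's estimate $Y'$ and $Y''$ are small. Hence $(Y,V)$ is close to a common zero of $F$ and $F_y+F_v$, that is, to some $(y_j,v_j)$. Differentiation gives
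\begin{equation}\label{third}
2Y'''=QY'+\eps F_v,\qquad 2Y''''=QY''+O(|Y'|^2+|\eps Y'|),
\end{equation}
where $Q=F_{yy}+2ZF_{yv}+Z^2F_{vv}$ is close to $P''(y_j)\neq0$.

If $f$ is holomorphic and $|f|\le C|f''|+c$, its maximum modulus satisfies $M(\rho)\le\frac12M(\rho+2\sqrt C)+c$. Iterating this we obtain first $Y'=O(E)$ and then $Y''=O(E^2)$. Thus
\begin{equation}\label{FF}
F=O(E^2),\qquad F_y+ZF_v=O(E^2).
\end{equation}
At $u=0$ we have $\Delta(t-j)=(Y-y_j)-(V-v_j)$ and
$$\mu\Delta\frac d{d\xi}[\xi(t-j)]=(2-\mu)(Y-y_j)+(\mu-1)(V-v_j).$$
The Jacobian of $(F,F_y+F_v)$ at $(y_j,v_j)$ is $-F_vP''(y_j)$, so (\ref{FF}) proves the lemma if $F_v(y_j,v_j)\ne0$. There remains $y_j=v_j=0$ in cases [II] and [IV].

In case [II], (\ref{FF}) gives $Y+V=O(|Y|^2+E^2)$ and $Y^2=O(|Y|^3+E^2)$ at $u=0$. Hence $Y=O(E)$ and $Y+V=O(E^2)$, as required.

In case [IV] it gives $V=O(|Y|^2+E^2)$ and $Y^3=O(E^2)$ on the disc. Hence $\eps F_v=8\eps V=O(E^2)$, and (\ref{third}) now yields $Y'=O(E^2)$. Then (\ref{resc}) shows $Y^3=O(E^2|Y|+E^3)$, so $Y=O(E)$ and $V=O(E^2)$. \Ende

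\section{\bf Periods and Actions}\label{PER}

To each cycle on the curve $\sqrt{P(y)}$ belong a period and a quasi-period
$$\omega=\oint\frac{dy}{\sqrt P},\qquad\eta=-\oint\frac{y\,dy}{\sqrt P}.$$
Let $z$ and $h$ have weights $1$ and $\varrho-1$. Then $\omega$ and $\eta$ are homogeneous of weights $1-\mu$ and $\mu-1$, and $\omega_z=-\eta_h$. By Euler's identity
$$I=\tfrac1\mu\big[(\varrho-1)h\omega-z\eta\big]\quad\text{satisfies}\quad dI=\omega\,dh-\eta\,dz .$$

For $z=1$ and $0<t<1$ the zeros of $P$ are real. The two smaller ones meet at $t=0$ and the two larger ones at $t=1$. Let $\omega_0>0$ and $\omega_1\in i\R_+$ be the basic periods. Then $\omega_0,\eta_0$ are holomorphic for $t\in\C\setminus[1,\infty)$, and $\omega_1,\eta_1$ for $t\in\C\setminus(-\infty,0]$. At $z=1$, $t=j$ we have $\omega_j\ne0$ and $\eta_j=-y_j\omega_j$, so $I_j$ has a simple zero there. We call
$$a=-I_0/2\pi i,\qquad b=I_1/2\pi i$$
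the {\it actions}. Legendre's relation $\eta_0\omega_1-\eta_1\omega_0=2\pi i$ gives
\begin{equation}\label{dz}
dz=\omega_1\,da+\omega_0\,db,\qquad dh=\eta_1\,da+\eta_0\,db,
\end{equation}
and therefore
\begin{equation}\label{form}
h\,dz-\tfrac1\varrho\,d(zh)=\tfrac\Delta\varrho\, z^\varrho dt=\pi i\,(b\,da-a\,db).
\end{equation}

\begin{lem}\label{hyp}
We have $a=-iA_0\,\xi J(t)$ and $b=A_1\,\xi J(1-t)$, where $A_j$ is the value of $\Delta|\omega_j|/2\pi$ at $z=1$, $t=j$.
\end{lem}

\Proof By homogeneity let $z=1$. The Wronskian of $I_0,I_1$ is a non-zero constant by Legendre's relation. Hence both solve $I''=G(t)I$, with $G$ single-valued and holomorphic on $\C\setminus\{0,1\}$. Since $G=I_j''/I_j$, the poles at $0$ and $1$ are at most simple. At $(z,h)=(0,1)$ the function $I$ is holomorphic and non-zero, and $I(1,h)=h^{1-\lambda}I(h^{-1/(\varrho-1)},1)$. Thus $G\sim\lambda(\lambda-1)t^{-2}$ at infinity, and
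$$t(1-t)I''=\lambda(1-\lambda)I.$$
The solutions holomorphic at $0$ and $1$ are the multiples of $J(t)$ and $J(1-t)$, respectively. The factors follow from $\partial I_j/\partial t=-\Delta\omega_j$. \Ende

On $\C\setminus((-\infty,0]\cup[1,\infty))$ put
$$\psi(t)=\frac{J(t)}{J(1-t)}=i\,\frac{A_1a}{A_0b},\qquad \Lambda=1+\big|\log|\psi|\big|.$$

\begin{lem}\label{conf}
The function $\log\psi$, taken real on $(0,1)$, maps $\{|\arg\psi|<\pi\}$ conformally onto the strip $|\Im\zeta|<\pi$. On closed sub-strips the two ends correspond to $t\to0$ and $t\to1$. Everywhere, including the boundary values on the cuts, $|\arg\frac t{1-t}|\le|\arg\psi|\le\frac43\pi$.
\end{lem}

\Proof By Euler's formula $J(t)/t$ is a positive multiple of
$$\int_0^1s^{-\lambda}(1-s)^\lambda(1-ts)^{-\lambda}ds.$$
So it has no zeros, and for $\Im t>0$ its argument lies between $0$ and $-\lambda\arg(1-t)$. With $\phi=\arg\frac t{1-t}\in(0,\pi)$ we get $\phi<\arg\psi<(1+\lambda)\phi$; the lower half-plane is symmetric. At the cuts and at infinity $|\phi|\to\pi$, while $\psi\to0,\infty$ as $t\to0,1$. Hence the map onto the strip is proper. It is unbranched because the Wronskian does not vanish. It has degree one because $\arg\psi=0$ only on $(0,1)$. \Ende

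In particular $a/b$ is real precisely on the arcs $\arg\psi=\pm\pi/2$. With their end points $0$ and $1$ they form a Jordan curve $\Gamma$ with interior $\{|\arg\psi|<\pi/2\}$.

\medskip{\bf Boutroux sectors.} In the variable of $\sigma$, the Stokes rays are those on which $\xi$ is real ({\it type} $0$) or imaginary ({\it type} $1$). By Lemmas \ref{hyp} and \ref{conf}, $t,z,h$ are holomorphic functions of $(a,b)$ on the convex cone
$$\mathcal Q=\{(a,b):\ |\arg a|<\pi/8,\ |\arg b|<\pi/8\}.$$
There $t$ is bounded and $x\asymp|a|+|b|$. Since $J'$ has a logarithmic singularity at $1$, (\ref{dz}) gives
\begin{equation}\label{grad}
|d\xi|+|z|^{1-\mu}|dh|\le C\Lambda\,(|da|+|db|).
\end{equation}
On the real quadrant $a,b>0$ the map $(a,b)\mapsto z$ is homogeneous, and it is a local diffeomorphism since $\omega_1/\omega_0\notin\R$. Hence $\arg\xi=-\arg J(1-t)$ is strictly monotone in $a/b$; it increases from $0$ to $\pi/2$. So the quadrant is mapped diffeomorphically onto the Boutroux sector $S_0:0<\arg\xi<\pi/2$.

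In the same way every Boutroux sector corresponds to one of the four real quadrants, with $a/b$ increasing with $\theta=\arg z$. We write $t=t_B(\theta)$ for this solution of Boutroux's equations $\Im a=\Im b=0$ (cf.\ \cite{Ki,Sh3}). It equals $j$ on rays of type $j$, and in each sector it runs once through one half of $\Gamma$. By (\ref{form}), $\Gamma$ is rectifiable and
\begin{equation}\label{len}
e^{i\varrho\theta}\,dt_B=i\,|dt_B|.
\end{equation}

Every statement below about $t=0$, $a$, $\omega_0$ has a counterpart for $t=1$, $b$, $\omega_1$, with the same proof. Likewise $S_0$ will stand for any Boutroux sector.

\section{\bf From Pole to Pole}\label{STEP}

At a pole $p$ all quantities are evaluated at $(z,h)=(p,h(p))$. The next lemma says that neighbouring poles are related by the time-one map of the vector field $(\omega,\eta)$, with a relative error of {\it third} order. Let $\varphi_\eps$ denote the flow of this field.

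\begin{lem}\label{step}
Let $\omega$ be a non-zero period near $t_*\ne0,1$, or $\omega=\pm\omega_j$ near $t_*=j$. For every large pole $p$ with $t(p)$ near $t_*$ there is a unique pole $p^*$ at distance $O(1/x)$ from $p+\omega$. Put $\eps=p^{-\mu}$, $X=(1,p^{1-\varrho}h(p))$ and $X^*=(p^*/p,p^{1-\varrho}h(p^*))$. Then
\begin{align}
X^*&=\varphi_\eps(X)+\eps^3\,\Xi(X)+O(\eps^4),\label{st1}\\
\log|\tau'(p^*)/\tau'(p)|&=\Re\big[h(p)(p^*-p)+\tfrac12\omega\eta+\eps\,\Theta(X)\big]+O(\eps^2)\label{st2}
\end{align}
with holomorphic functions $\Xi,\Theta$. We call $p\mapsto p^*$ the {\rm step} $\omega$. It is reversed by the step $-\omega$.
\end{lem}

\Proof About a pole $RZ_0$ with constant term $R^{\varrho-1}H$ write
$$\sigma(R(Z_0+\eps u))=R^{\varrho-1}(H+\eps s(u)),\qquad s=1/u+f,\quad f(0)=0 .$$
Then $Y=-s'$ and $V=H+\eps s+ZY$ satisfy (\ref{resc}). We first regard $X=(Z_0,H)$ and $\eps$ as free parameters. With $g=uf'$ the first equation (\ref{resc}) reads
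$$\big(2+u(ug'-g)\big)^2=4(1-ug)^3+u^2\Pi,$$
where $\Pi$ is a polynomial in $u,f,g,X,\eps$. Thus $uf'=g$ and $ug'=-2g+uG$ with $G$ holomorphic. This Briot--Bouquet system has exponents $0$ and $-2$. It therefore has a unique holomorphic solution vanishing at $u=0$, which depends holomorphically on the parameters. By the second equation (\ref{resc}) this dependence persists, for small $\eps$, along any path avoiding the poles of the solution with $\eps=0$.

Put $\vartheta(u)=u\exp\int_0^uf$. For $\eps=0$, $s$ is a (possibly degenerate) Weierstrass zeta function plus a multiple of $u$, so that $s(u+\omega)=s(u)+\eta$ and $\vartheta'(\omega)=\pm e^{\omega\eta/2}$. Continue $s$ along a fixed path to a small fixed circle about $\omega$, and once around it. The integrals
$$u^*=\frac1{2\pi i}\int us\,du,\qquad \eta^*=\frac1{2\pi i}\int\frac{s\,du}{u-u^*},\qquad \vartheta^*=\frac1{2\pi i}\int\frac{\vartheta\,du}{(u-u^*)^2}$$
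over this circle are holomorphic in $(X,\eps)$. Write $\Phi(X,\eps)=(u^*,\eta^*)$; then $\Phi(X,0)=(\omega,\eta)$.

Now let $s$ come from $\sigma$, with $R=p$. It is meromorphic with residues $1$, and $\frac1{2\pi i}\int s\,du$ is close to $1$. So the circle encloses exactly one pole. This is $u^*$, its constant term is $\eta^*$, and $\vartheta'(u^*)=\vartheta^*$. Hence
$$X^*=X+\eps\Phi(X,\eps),\qquad \tau'(p^*)=\tau'(p)\,e^{h(p)(p^*-p)}\vartheta^*,$$
which proves (\ref{st2}).

Apply the same construction at $p^*$, with the same $R$ and the path reflected at the origin. The pole it produces can only be $p$. The substitution $s(u)\mapsto-s(-u)$, $\eps\mapsto-\eps$ preserves (\ref{resc}), except for the sign of $\eps^3m_0$ in case [IV]. Therefore $X=X^*-\eps\Phi(X^*,-\eps)+O(\eps^4)$, and
$$X^*-X=\tfrac\eps2\big[\Phi(X,\eps)+\Phi(X^*,-\eps)\big]+O(\eps^4).$$
Solving for $X^*$, with $\Phi_0=\Phi(\cdot,0)$, we find an expansion with holomorphic coefficients that begins with $X+\eps\Phi_0+\frac12\eps^2\Phi_0'\Phi_0$. This is (\ref{st1}). \Ende

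The proof also shows that $s$ converges to the solution with $\eps=0$, locally uniformly in the spherical metric, as $p\to\infty$ and $t(p)\to t_*$.

By (\ref{dz}), the time-one map of $(\omega_0,\eta_0)$ is $(a,b)\mapsto(a,b+1)$. Put $\Omega=2\pi\mu A_0/\Delta$. If $t$ lies in a compact subset of $\C\setminus[1,\infty)$, the step $\pm\omega_0$ thus gives
\begin{equation}\label{sa}
\xi^*=\xi\pm\Omega J'(t)+O(x^{-1}),\qquad a^*=a+O(x^{-2}).
\end{equation}
If in addition $|a|\ge1$ and $|\arg\psi|\le\frac9{10}\pi$, then $t$ has distance at least $c/x$ from the cuts, and
\begin{equation}\label{sb}
b^*=b\pm1+O(\Lambda x^{-2}).
\end{equation}

\begin{lem}\label{clus}
All cluster values of $t(p)$, as $p\to\infty$ through the poles, lie on or inside $\Gamma$.
\end{lem}

\Proof Let $t(p_n)\to t_*$ outside $\Gamma$. We may assume that $(a,b)/x\to(a_*,b_*)$, where the actions are continued across the cut if $t_*$ lies on one. Then $a_*/b_*\notin\R$. For small real $s_1,s_0$ perform $[|s_1|x]$ steps $({\rm sign}\,s_1)\omega_1$ and $[|s_0|x]$ steps $({\rm sign}\,s_0)\omega_0$, starting at $p_n$. Each changes $t$ by $O(1/x)$, so $t$ stays near $t_*$. By (\ref{st1}), $a/b$ tends to $(a_*+s_1)/(b_*+s_0)$ at the resulting poles. These quotients fill a neighbourhood of $a_*/b_*$, and $a/b$ is a local coordinate at $t_*$.

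So the cluster set meets the exterior of $\Gamma$ in a set which is open and relatively closed. Being bounded, this set is empty. \Ende

\section{\bf Strings of Poles}\label{STR}

A {\it string} of type $0$ with {\it root} $p_0$ is a sequence of poles $p_n\to\infty$ with $t(p_n)\to0$, generated by repeating one of the steps $\pm\omega_0$. Strings of type $1$ are defined likewise. Two strings are {\it distinct} if they have no pole in common. By (\ref{sa}) we obtain successively $x_n\asymp n$,
$$a(p_n)=a_\infty+O(1/n),\qquad t(p_n)=O(1/n),\qquad \xi_n=\pm\Omega n+O(\log n).$$
Thus a string stays within distance $O(\log x)$ of a Stokes ray of its own type.

\begin{lem}\label{cross}
If two distinct strings of type $0$ follow the same ray, then their limits $a_\infty$ differ by a real number of modulus at least $1$.
\end{lem}

\Proof Suppose that $\xi>0$ on the ray, and write $(\sigma-c_0z^{\varrho-1})\,dz=f(\xi)\,d\xi$. All residues of $f$ are $1$. For $\eps=t=0$ we have $s(u)=-y_0u+\frac\pi{\omega_0}\cot\frac{\pi u}{\omega_0}$, and $\xi_nt(p_n)\to ia_\infty/A_0$ by Lemma \ref{hyp}. Hence
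$$f(\xi_n+u)\to-\frac{2\pi i\,a_\infty}\Omega+\frac\pi\Omega\cot\frac{\pi u}\Omega .$$
So the integral of $f$ over $[\xi_n+i,\xi_{n+1}+i]$ tends to $-2\pi ia_\infty-\pi i$. It also follows that the distance from $p_n$ to the poles outside its string tends to infinity.

Consider the polygons with vertices $\xi_n+i$ for both strings. They are eventually graphs over the real axis, whose vertical distance tends to infinity and is $O(\log x)$. Let $a_\infty'$ belong to the upper one. We apply the residue theorem to the region between them over $R\le\Re\xi\le2R$, with cross-cuts avoiding the $\delta_0$-discs. By (\ref{lip}) the cross-cuts contribute $O(\log^2R)$. The number of enclosed poles is therefore $(a'_\infty-a_\infty)R/\Omega+o(R)$. The upper string alone contributes $R/\Omega+o(R)$ of them. \Ende

Thus $\Im a_\infty$ depends only on the ray. We call it the {\it invariant} of the ray, and similarly $\Im b_\infty$ for rays of type $1$.

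\begin{lem}\label{small}
There is $\delta_1>0$ such that every large pole with $|t|\le\delta_1$ and $\pm\Re\xi\ge-x/2$ is the root of a string with steps $\pm\omega_0$. It satisfies $|\xi_n-\xi_0\mp\Omega n|\le\Omega n/8$ and $a_\infty=a(p_0)+O(1/x_0)$.
\end{lem}

\Proof Let $|J'-1|<\frac1{10}$ on $|t|\le10\delta_1$. As long as $t$ stays in this disc, (\ref{sa}) gives the estimate for $\xi_n$. Hence $x_n\ge\frac14(x_0+\Omega n)$ and $a(p_n)=a(p_0)+O(1/x_0)$. By Lemma \ref{hyp}, $|J(t(p_n))|\le4|J(t(p_0))|+O(x_0^{-2})$. So $t$ never leaves the disc, and it tends to $0$. \Ende

A pole is {\it $\delta$-central} if $|t|\ge\delta$ and $|1-t|\ge\delta$. Constants may now depend on $\delta$.

\begin{lem}\label{cent}
Large $\delta$-central poles satisfy $\Im a=O(1)$ and $\Im b=O(1)$, and lie in fixed closed sub-sectors of the Boutroux sectors. Each of them is the root of two {\rm outward strings}, which follow the boundary rays of its sector. In $S_0$ these have steps $\omega_0$ and $\omega_1$, and the first satisfies
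\begin{equation}\label{out}
a(p_n)=a(p_0)+O(1/x_0),\qquad b(p_n)=b(p_0)+n+O(1/x_0).
\end{equation}
Let $\kappa_0,\kappa_1$ be the invariants of the boundary rays. Uniformly for all poles on these outward strings,
\begin{equation}\label{im}
\Im a=\kappa_0+O(1/|b|),\qquad \Im b=\kappa_1+O(1/|a|),
\end{equation}
and their distance from $S_0$ is $O(\log x)$.
\end{lem}

\Proof By Lemma \ref{clus}, at a large central pole $p_0$ we have $|a|\asymp|b|\asymp x_0$, and $\phi_0=\arg(1/\psi)$ satisfies $|\phi_0|\le\frac23\pi$. Consider the half-line
$$-iA_0(b\pm s)/(A_1a),\qquad s\ge0,$$
which starts at $1/\psi$. Choose the sign so that its direction $\phi_1$ satisfies $|\phi_1-\phi_0/2|\le\pi/2$. Then $|\phi_1|$ and $|\phi_1-\phi_0|$ are at most $\frac56\pi$. So the half-line lies in $|\arg|\le\frac56\pi$, and $|b\pm s|\asymp x_0+s$.

By Lemma \ref{conf}, (\ref{sa}), (\ref{sb}) and induction, the step $\pm\omega_0$ can be repeated indefinitely, and (\ref{out}) holds with $\pm n$ in place of $n$. Indeed, the accumulated errors are at most
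$$C\sum_{n\ge0}\frac{1+\log(1+n/x_0)}{(x_0+n)^2}=O(1/x_0).$$
As $\psi\to0$, we have found a string. So $\Im a(p_0)$ is within $O(1/x_0)$ of one of the finitely many invariants, and the same holds for $\Im b(p_0)$.

Hence $(a,b)$ has bounded distance from a real quadrant, say the positive one. By (\ref{grad}), $p_0$ lies in a fixed closed sub-sector of a corresponding sector, say $S_0$. The sign chosen above is then $+$, the strings stay in $\mathcal Q$, and they follow the boundary rays of $S_0$.

On the first string $\Im a(p_n)=\kappa_0+O(1/x_n)$ by (\ref{sa}). The second string gives $\Im b(p_0)=\kappa_1+O(1/x_0)$, so $\Im b(p_n)=\kappa_1+O(1/x_0)$ on the first. Since $|b(p_n)|\asymp x_n$ and $|a(p_n)|\asymp x_0$, this is (\ref{im}). The last assertion follows from (\ref{grad}). \Ende

\section{\bf The Distribution of Poles}\label{DIS}

We next exclude that infinitely many strings of type $0$ cross a ray of type $1$.

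\begin{lem}\label{nolines}
There is no sequence of poles tending to infinity with $\Re\xi=O(1)$ and $t\to0$.
\end{lem}

\Proof Suppose that such a sequence follows the ray $\ell$. By (\ref{lip}) the cluster set of $t(z)$ along $\ell$ is connected and contains $0$. A cluster value other than $0,1$ would, by Lemma \ref{far}, yield infinitely many $\delta$-central poles at bounded distance from $\ell$, contrary to Lemma \ref{cent}. So $t(z)\to0$ on $\ell$.

Let $z\in\ell$ be large with $D(z)\le\sqrt x$, and let $p$ be a nearest pole. By Lemma \ref{small} it is the root of a string $\Sigma(z)$ with steps $+\omega_0$. Its limit $a_\infty(z)$ is $o(x)$. At distance $s$ from $p$ on the segment from $p$ to $z$ we have $D=s$. Integrating the second estimate of Lemma \ref{far} along this segment gives $\xi(p)t(p)=\xi(z)t(z)+O(1)$. The first estimate then yields
\begin{equation}\label{gap}
|a_\infty(z)|\le C\big(1+xe^{-\gamma D(z)}\big).
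\end{equation}

All strings $\Sigma(z)$ follow the same ray. If $a_\infty(z)=a_\infty(z')$, then $\Sigma(z)$ and $\Sigma(z')$ meet, by Lemma \ref{cross}. As steps are reversible, one of them contains the root of the other. Since $|\Re\xi(p)|\le D(z)$, Lemma \ref{small} shows that
\begin{equation}\label{diam}
d(z,z')\le C(D(z)+D(z')).
\end{equation}
So each value of $a_\infty$ belongs to a bounded set of points $z$, and $|a_\infty(z)|\to\infty$ by Lemma \ref{cross}. Now (\ref{gap}) gives
$$D(z)\le C\log\big(Cx/|a_\infty(z)|\big).$$
In particular $D\le\sqrt x$ implies $D=O(\log x)$. Since $D$ is continuous, and bounded on a sequence tending to infinity, the estimate holds for all large $z\in\ell$.

Given $\epsilon>0$, we have $1\le|a_\infty|\le\epsilon R$ on the part $R\le x\le2R$ of $\ell$, if $R$ is large. By Lemma \ref{cross} only boundedly many values $a_\infty$ satisfy $m\le|a_\infty|<m+1$. Covering this part of $\ell$ by the level sets of $a_\infty$ and using (\ref{diam}), we obtain
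$$R\le C\sum_{1\le m\le\epsilon R}\log(CR/m)\le C\epsilon R\log(C/\epsilon).$$
This is false for small $\epsilon$. \Ende

Call a Boutroux sector {\it full} if it contains infinitely many $\delta$-central poles for some $\delta>0$, and {\it empty} otherwise.

\begin{prp}\label{emptyS}
The poles in an empty sector $S$ have distance $O(\log x)$ from $\partial S$.
\end{prp}

\Proof By Lemma \ref{nolines} there is a small $\delta\le\delta_1/2$ such that no large pole has $|t|\le2\delta$ and $|\Re\xi|\le2\Omega$. Let $p\in S$ be a large pole. It is not $\delta$-central, so suppose that $|t(p)|<\delta$ and, say, $\Re\xi>0$. Repeat the step $-\omega_0$ as long as the current pole is large and has $|t|<\delta$. Each time $\Re\xi$ decreases by at least $\Omega/2$ and remains positive. So the process stops at a pole $q$, and $p$ lies on the string with root $q$ given by Lemma \ref{small}.

Apart from finitely many possibilities, $q$ is a large $\delta$-central pole in a full sector $S'$. As $t(q)$ is small and $b(q)$ is nearly real, $\Re b(q)$ has the sign of $\Re\xi(q)$. So the string is an outward string of $q$, and $p$ is within $O(\log x)$ of $S'\neq S$. The finitely many remaining strings stay within $O(\log x)$ of the Stokes rays. \Ende

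{\bf Full sectors.} Let $S_0$ be full, and let $q_0\in S_0$ be a large central pole. By Lemma \ref{step} the step $\omega_0+\omega_1$ adds $(1,1)+O(x^{-2})$ to $(a,b)$. It can therefore be repeated, and produces poles $q_m$ with
\begin{equation}\label{diag}
(a,b)(q_m)=(m,m)+O(1),
\end{equation}
all $\delta$-central for one $\delta$. Let $\mathcal N$ be the union of their outward strings.

For large $z\in S_0$ let $a^0,b^0>0$ be the corresponding real actions, and let $h^0=z^{\varrho-1}(c_0-\Delta t_B(\theta))$. By (\ref{out}) and (\ref{diag}) there is $p\in\mathcal N$ with
$$(a,b)(p)=(a^0,b^0)+O(1).$$
The segment from $(a^0,b^0)$ to $(a,b)(p)$ lies in $\mathcal Q$. At its point with parameter $s\in(0,1]$ we have $\Lambda\le\Lambda(p)+\log(1/s)+C$. So (\ref{grad}) shows that along its image
\begin{equation}\label{net}
\int|d\xi|+|z|^{1-\mu}\int|dh|=O(\Lambda(p)).
\end{equation}
Let $\theta'$ be the angle between $z$ and $\partial S_0$. If $a^0\le b^0$, then $\mu\theta'\le|\arg J(1-t_B)|\le C(a^0/b^0)^{1/2}$; the case $b^0\le a^0$ is symmetric. Hence
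\begin{equation}\label{Lam}
\Lambda(p)\le C\min\{\log x,\ 1+|\log\theta'|\}.
\end{equation}

\begin{prp}\label{limit}
The limit $t_\infty(\theta)=\lim_{r\to\infty}t(re^{i\theta})$ exists and is Lipschitz continuous. It equals $t_B$ on full sectors, and is a constant $0$ or $1$ on each empty sector. The empty sectors correspond to the pole-free sectors of $w$, and form disjoint pairs of neighbours.
\end{prp}

\Proof In full sectors use (\ref{net}), (\ref{Lam}) and (\ref{lip}). In empty sectors use Proposition \ref{emptyS} and Lemma \ref{far}. Existence on the rays and the Lipschitz property then follow from (\ref{lip}).

In cases [II] and [IV], (\ref{key}) shows that $\sigma_+$ and $\sigma_-$ have the same function $t_\infty$, hence the same empty sectors. These are pole-free for $w$ by Proposition \ref{emptyS}, while full sectors are not, by Lemma \ref{cent}.

Call a Stokes ray a {\it middle ray} if $t_\infty$ differs on it from its type. Since $t_B$ equals the type on every ray, both sectors adjacent to a middle ray are empty. Conversely, an empty sector has boundary rays of both types, so exactly one of them is a middle ray. This pairing descends to the plane: a full turn about the origin preserves $t$ and the types in cases [II] and [IV], and in case [I] it replaces $t$ by $1-t$ and interchanges the types. \Ende

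\section{\bf The Growth of the Function $\tau$}\label{TAU}

\begin{prp}\label{ptau}
For every Boutroux sector $S$ there are a bounded continuous function $g_S$ and a real number $e_S$ such that, for $z=re^{i\theta}\in S$,
$$\log|\tau(z)|=\tfrac1\varrho\Re\big[z^\varrho(c_0-\Delta t_\infty(\theta))\big]+g_S(\theta)\,r^\mu+e_S\log r+\mathcal R(z),$$
where $\int_S|\mathcal R(re^{i\theta})|\,d\theta=O(1)$.
\end{prp}

\Proof {\it Empty sectors.} Let $\tilde S$ be the part of $S$ at distance at least $x^{1/4}$ from $\partial S$. By Proposition \ref{emptyS}, Lemma \ref{far} applies on $\tilde S$ with fixed $j$ and $E=O(1/x)$. Integration along the bisector and along circular arcs gives $\xi(t-j)={\rm const}+O(1/x)$, that is,
\begin{equation}\label{sigE}
\sigma=c_jz^{\varrho-1}+c'z^{\mu-1}+O(1/z)\qquad(z\in\tilde S).
\end{equation}
On closed sub-sectors of a pole-free sector, $w$ and $W$ have asymptotic expansions in powers of $z^{-1/2}$ \cite[section 5]{St17}. So on the bisector the remainder in (\ref{sigE}) is $c''/z+O(|z|^{-3/2})$. Integrating once more along the same paths proves the assertion on $\tilde S$, with $\mathcal R=O(1)$. The rest of the circle in $S$ has angular measure $O(x^{-3/4})$, and there $\mathcal R=O(x^{1/2}+\log^+(1/D))$ by (\ref{tay}).

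\medskip{\it Full sectors.} Let $S=S_0$, and consider on $\mathcal Q$ the function
$$U=\tfrac1\varrho\Re(zh)+\pi\,\Im(a\bar b).$$
By (\ref{form}),
\begin{equation}\label{dU}
dU=\Re(h\,dz)+2\pi\,(\Re b\;d\,\Im a-\Re a\;d\,\Im b).
\end{equation}
Put $\Psi(p)=\log|\tau'(p)|-U(p,h(p))$, and let $p\mapsto p^*$ be one of the steps used to construct $\mathcal N$. Along the time-one flow starting at $(p,h(p))$ the imaginary parts of $a$ and $b$ are constant, and
$$\int(h-h(p))\,dz=\tfrac12\omega\eta+\eps\,\Theta_1(X)+O(\eps^2)$$
with $\Theta_1$ holomorphic. Let $(\tilde a,\tilde b)$ be the actions at $p^*$ minus those at the end point of this flow. From (\ref{st1}), (\ref{st2}) and (\ref{dU}) we get
$$\Psi(p^*)-\Psi(p)=\Re[\eps(\Theta-\Theta_1)]-2\pi(\Re b\;\Im\tilde a-\Re a\;\Im\tilde b)+O(x^{-2}).$$
On the outward strings this is $O(1/x)$. For those of type $0$ this follows from (\ref{sa}), (\ref{sb}) and $|a|\Lambda=O(x)$.

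For the steps $q_m\mapsto q_{m+1}$, (\ref{st1}) shows that the right hand side is $x^{-1}$ times a smooth function of $(t,\arg\xi)$, plus $O(x^{-2})$. By (\ref{diag}), $t$ and $\arg\xi$ converge with error $O(1/m)$, and $x={\rm const}\cdot m+O(1)$. Hence
$$\Psi(q_{m+1})-\Psi(q_m)=e_0/m+O(m^{-2})$$
for some real $e_0$. On the outward strings of $q_m$ we have $\log(x/x(q_m))=O(\Lambda)$. Summation therefore gives
\begin{equation}\label{Psi}
\Psi(p)=e_0\log x+O(\Lambda(p))\qquad(p\in\mathcal N).
\end{equation}

Now let $z\in S_0$, choose $p\in\mathcal N$ as in (\ref{net}), and write $\Lambda=\Lambda(p)$. Integrating (\ref{dU}) along the segment used there, we obtain from (\ref{net}) and (\ref{im})
$$U(p,h(p))=\tfrac1\varrho\Re(zh^0)+\Re[h(p)(p-z)]+2\pi(\kappa_0b^0-\kappa_1a^0)+O(\Lambda^2).$$
Together with (\ref{tay}) and (\ref{Psi}) this yields
\begin{equation}\label{fulltau}
\log|\tau(z)|=\tfrac1\varrho\Re(zh^0)+2\pi(\kappa_0b^0-\kappa_1a^0)+e_S\log r+O\Big(\Lambda^2+\log^+\frac1{D(z)}\Big).
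\end{equation}
Here $a^0$ and $b^0$ are $r^\mu$ times bounded continuous functions of $\theta$. By (\ref{Lam}) the remainder has bounded mean. \Ende

\section{\bf Proof of Theorem \ref{T2}}\label{PR2}

The assertion about pairs is contained in Proposition \ref{limit}, which also shows that $k$ is the number of full sectors in the plane.

\medskip{\bf The counting function.} By Jensen's formula and Proposition \ref{ptau},
$$N(r,\sigma)=Mr^\varrho+M'r^\mu+M''\log r+O(1),$$
where
$$M=\frac1{2\pi\varrho}\,\Re\int_0^{2\pi}e^{i\varrho\theta}(c_0-\Delta t_\infty(\theta))\,d\theta .$$
The integrand is the limit of $zh(z)/r^\varrho$, hence $2\pi$-periodic. We integrate by parts. Empty sectors contribute nothing, and (\ref{len}) gives
$$M=\frac\Delta{2\pi\varrho^2}\,\Re\frac1i\int_0^{2\pi}e^{i\varrho\theta}\,dt_\infty=\frac{k\,\Delta L_\lambda}{2\pi\varrho^2}.$$
Doubling, or adding the formulae for $\sigma_\pm$, we obtain (\ref{main}) for $N(r,w)$ with $K=\Delta L_\lambda/(\pi\varrho^2)$. These are the stated constants.

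\medskip{\bf The proximity function.} It remains to show that each sector contributes ${\rm const}\cdot\log r+O(1)$ to $m(r,w)$. In case [I] we replace $w(z)$ by $w(-z)$. Put $f=z^{-\nu}w$. By (\ref{key}) and the maximum principle,
\begin{equation}\label{up}
\log^+|f|\le C\big(1+\log^+(1/D_w)\big),
\end{equation}
where $D_w$ is the distance to the poles of $w$. The right hand side has bounded mean.

Let $S$ be empty. In cases [II] and [IV], (\ref{sigE}) for $\sigma_\pm$ gives $w=cz^\nu+O(1/z)$ on $\tilde S$. In case [I], Lemma \ref{far} gives $w\sim y_jz^\nu$ with $y_j\ne0$. So on $\tilde S$ either $\log^+|w|=\nu\log r+O(1)$ or $\log^+|w|=O(1)$. By (\ref{up}) the rest of $S$ contributes $O(1)$.

Let $S$ be full. It suffices to show that $\log^+|1/f|$ has bounded mean. For $z\in S$ take $p$ and $\Lambda=\Lambda(p)$ as in (\ref{net}). In the coordinate $\xi$ the leading Laurent coefficient of $f$ at $p$ has constant modulus. So $|f(z_1)|\ge c>0$ at some point with $d(z_1,p)=\delta_0$.

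On a disc about $z_1$ whose radius is a large multiple of $\Lambda$, the function $f$ has characteristic $O(\Lambda^2)$, by (\ref{up}) and the separation of the poles. By the First Main Theorem so has $1/f$. The Poisson--Jensen formula then gives
$$\log^+\frac1{|f(z')|}\le C\Lambda^2+\sum_\zeta\log\frac{C\Lambda}{d(z',\zeta)}\qquad(d(z',z)\le1),$$
where the sum runs over $O(\Lambda^2)$ zeros of $f$. Hence $\log^+|1/f|$ has mean $O(\Lambda^3)$ on any arc of $|z'|=r$ of length $1$ through $z$. We sum over such arcs and use (\ref{Lam}). Since $|\log\theta'|^3$ is integrable, the mean over $S$ is bounded. \Ende

\section{\bf Proof of Theorem \ref{T1} and Corollary \ref{C1}}\label{PR1}

By Theorem \ref{T2} we have $k\in\{0,2,4,6\}$ in case [II], and $k=0$ holds if and only if $T(r,w)=O(r^{3/2})$. By \cite[Theorem 1]{St11} the transcendents with this property are the Airy solutions.

\medskip{\bf The value $k=2$.} For every $\alpha$ there are tritronqu\'ee solutions, which are pole-free on a sector of opening $\frac43\pi$. There is one with $w\sim\sqrt{-z/2}$ and one with $w=O(1/z)$ on such a sector \cite{Bo,JoMa}. Both have $k\le2$. If $\alpha\notin\frac12+\Z$, the first is neither rational nor an Airy solution. If $\alpha\in\frac12+\Z$, the same is true of the second: rational solutions require $\alpha\in\Z$ \cite{GLS}, and Airy solutions satisfy $w^2\sim-z/2$ in their pole-free sectors \cite{St11}. So $k=2$ occurs for every $\alpha$. This proves the second part of Corollary \ref{C1}.

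\medskip{\bf The value $k=4$.} Let $\alpha=0$, and let $w\not\equiv0$ be an Ablowitz--Segur solution, which is real and bounded on $\R$ (see \cite[section 5]{St17}). Then $W=O(|z|)$ on $\R$, so $t_\infty=1$ on both real half-axes. Thus $\arg z=0$ is a middle ray and $\arg z=\pi$ is not. By symmetry the number of middle rays is odd. Since $k\ne0$, it is one, and $k=4$.

\medskip{\bf The value $k=6$.} Let $\alpha=0$, and let $w$ have a pole at the origin with vanishing coefficient of $z^3$. It is transcendental, and $w(z)=e^{2\pi i/3}w(e^{2\pi i/3}z)$. So $k$ is a non-zero multiple of $3$, that is, $k=6$. This completes the proof of Theorem \ref{T1}.

\medskip Finally, with $s=r^{-\mu}$ we have
$$N(r,w)-N(re^{-s},w)\le s\,n(r,w)\le N(re^s,w)-N(r,w).$$
By Theorem \ref{T2} both outer terms equal $\varrho kKr^\varrho s+O(1)$. This proves the first part of Corollary \ref{C1}. \Ende

\section{\bf An Outlook}\label{OUT}

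By (\ref{sigE}) and (\ref{fulltau}), $K'$ is a linear expression in the invariants of the Stokes rays and the coefficients $c'$ of the empty sectors. The connection formulae in \cite{Ka,FIKN} suggest that the invariants are logarithms of moduli of polynomials in the Stokes multipliers, up to a constant factor. We have not proved this, and we have not computed $K''$. Nor have we determined for which parameters each of the values $k=2,4,6,8$ is attained in case [IV].

\end{document}
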